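\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hi}{\mathcal{H}_0}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ul}{\underline}
\newcommand{\pinf}{\textstyle\prod_\infty}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\ev}{\operatorname{ev}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\title{The maximal coarse Baum-Connes conjecture for iterated fibred embeddings, without bounded geometry}
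\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal coarse assembly map is an isomorphism for every locally finite metric space that is built from fibred coarse embeddings into Hilbert space by finitely many fibrations. For spaces of bounded geometry this settles the `FCE-by-FCE' case, where surjectivity was open.

We do not assume bounded geometry. In particular, the theorem of Willett and Yu on graphs of large girth holds with no bound on the degrees. In this generality the maximal Roe algebra is generated by the operators that pass a Schur test. It is the usual algebra under bounded geometry, and we show that in general one cannot use all finite propagation operators instead.
\end{abstract}

\tableofcontents

\section{Introduction}

Willett and Yu \cite[Theorem 1.1]{WY2} proved the maximal coarse Baum-Connes conjecture for a coarse disjoint union of finite graphs whose girths tend to infinity and whose degrees are bounded. In this paper we drop the second hypothesis, and weaken the first to the existence of a \emph{Hilbert tower} (Definition \ref{tower}).

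\begin{theorem}\label{main}
Let $X$ be a metric space with finite balls that admits a Hilbert tower. Then the maximal coarse assembly map
$$\mu:\lim_{R\to\infty}K_*(P_R(X))\to K_*(C^*_{max}(X))$$
is an isomorphism.
\end{theorem}

The maximal Roe algebra is customarily defined only under bounded geometry, so we first say what it means here. Let $\C[X]$ be the algebra of locally compact finite propagation operators on $l^2(X,\Hi)$. Call a finite propagation operator $T$ \emph{elementary} if the entries in each row have mutually orthogonal ranges. Let $\C_e[X]$ be the $*$-algebra generated by the elementary operators in $\C[X]$. If $T$ is elementary then $T^*T$ lies in the $C^*$-algebra of diagonal operators, so $T$ has norm at most $\|T\|$ in every $*$-representation. Hence $\C_e[X]$ has an enveloping $C^*$-algebra, and this is our $C^*_{max}(X)$.

If $X$ has bounded geometry, every element of $\C[X]$ is a finite sum of operators with at most one non-zero entry in each row. Then $\C_e[X]=\C[X]$, and $C^*_{max}(X)$ is the usual algebra of \cite{GWY}. Without bounded geometry some restriction is unavoidable, even for graphs of large girth: see Proposition \ref{nolit}.

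We now define towers. Let $d'$ be a pseudometric on $X$, and let $\rho_\pm:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. A subset $N$ is \emph{flat at scale $r$} for $d'$ and $\rho_\pm$ if there are bijective affine isometries $g_{xy}$ of a separable real Hilbert space, defined for $x,y\in N$ with $d'(x,y)\le r$, such that
$$g_{xy}g_{yw}=g_{xw},\qquad \rho_-(d'(x,y))\le|g_{xy}(0)|\le\rho_+(d'(x,y))$$
whenever the terms are defined. We say that $d$ \emph{controls} $d'$ if $d'\le\rho\circ d$ for some non-decreasing $\rho$.

\begin{definition}\label{tower}
A \emph{Hilbert tower of height $k$} on $(X,d)$ consists of pseudometrics $0=d_0,d_1,\dots,d_k$ and functions $f_1,\dots,f_k:X\to[0,\infty)$. We require that $d$ control each $d_j$ and each $|f_j(x)-f_j(y)|$, and that $d_k$ control $d$. Moreover, for each $j\ge1$ and $S>0$, with $N$ ranging over the $d_{j-1}$-balls of radius $S$:
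\begin{enumerate}[(i)]
\item for each $c$, the sets $N\cap\{f_j\le c\}$ have uniformly bounded $d_j$-diameter;
\item there are $\rho_\pm$ such that for each $r$ there is $c$ making all the sets $N\cap\{f_j>c\}$ flat at scale $r$ for $d_j$ and $\rho_\pm$.
\end{enumerate}
\end{definition}

One should think of $d_j$ as pulled back from the $j$th space in a chain of fibrations, and of $f_j$ as the distance to a basepoint in the fibre.

\begin{corollary}\label{cor}
The map $\mu$ is an isomorphism in the following cases, none of which requires bounded geometry.
\begin{enumerate}[(i)]
\item $X$ is a space of graphs with large girth.
\item $X$ admits a fibred coarse embedding into Hilbert space in the sense of \cite{CWY}; for example, $X$ coarsely embeds in Hilbert space.
\item $X=\sqcup G_n$, where $1\to N_n\to G_n\to Q_n\to1$ are extensions of finite groups, the $G_n$ have word metrics, and $\sqcup N_n$ and $\sqcup Q_n$ satisfy (ii) for the subspace and quotient metrics.
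\item $X$ is a finite product of spaces as in (ii).
\item $X$ has a uniformly expansive map to a space as in (ii), and for each $S$ the preimages of the balls of radius $S$ coarsely embed in Hilbert space with uniform control.
\end{enumerate}
\end{corollary}

\begin{proof}
Unless stated otherwise, $f_j$ is the distance to a basepoint of $X$. In (i), let $g_{xy}$ translate the $l^2$-space of $1$-chains by the geodesic from $x$ to $y$. This is flat at scale $r$ on the graphs of girth greater than $3r$, with $\rho_\pm(t)=\sqrt t$. In (ii), identify each fibre with a fixed Hilbert space so that the section becomes the origin, and put $g_{xy}=t_C(x)^{-1}t_C(y)$ for any trivialization $t_C$ with $x,y\in C$. Both are towers of height one.

In (iii), pull $d_1$ back from $\sqcup Q_n$ and take $d_2=d$. Outside a finite set, a $d_1$-ball of radius $S$ lies within distance $S$ of one coset of some $N_n$. Pull back the isometries of that coset along a nearest point map. In (iv), let $d_j$ be the sum of the metrics of the first $j$ factors, and let $f_j$ be the distance to a basepoint in the $j$th factor. In (v), pull $d_1$ and $f_1$ back from the base and take $d_2=d$.
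\end{proof}

For spaces of bounded geometry, case (ii) is due to Chen--Wang--Yu \cite{CWY}, following \cite{OY,WY2}; see also Finn-Sell \cite{FS}. Guo--Wang--Zhang proved case (iv) \cite{GWZ2}, and case (v) for fibres with property A \cite{GWZ1}, again under bounded geometry. Case (iii) is the `FCE-by-FCE' case. There Deng--Guo--Wang--Yu \cite{DGWY} proved injectivity, and surjectivity is recorded as open in the introduction to \cite{GWZ1}. The reduced conjecture for extensions whose base and fibres embed globally is studied in \cite{DWY,DG}.

Without bounded geometry, the reduced assembly map can fail to be injective \cite{Yu1}. Smaller algebras, built from substructures of bounded geometry, appear in \cite{JOR,MZ}. We know of no earlier isomorphism theorem for the maximal assembly map in this setting. Some hypothesis on $X$ is certainly needed: geometric property (T) obstructs surjectivity \cite[Section 7]{WY2}, and a counterexample to injectivity is given in the preprint \cite{OAI}.

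Our proof borrows several ideas. The Bott--Dirac operator with slowly growing weights, and the homotopy that shrinks the cocycle, are due to Higson--Kasparov--Trout \cite{HKT} and Higson--Kasparov \cite{HK}. Their use in coarse geometry goes back to \cite{Yu2}; see also \cite[Chapter 12]{WY3}. We replace the Rips complex by a Poincar\'e dual algebra as Kasparov--Skandalis do \cite{KS}, and measure the failure of assembly by a single algebra in the spirit of Meyer--Nest \cite{MN}. Passing from base to fibres by enlarging the coefficients is the strategy of \cite{DWY,DG,GWZ1}. What is new is that this passage can be iterated, and that it is done without counting the points in a ball or colouring a cover with finitely many colours.

\subsection*{Outline of the piece}

Section \ref{notsec} fixes notation and proves the basic facts about elementary operators. Section \ref{stratsec} reduces Theorem \ref{main} to a statement about families of finite spaces. Section \ref{obsec} turns that statement into the vanishing of the $K$-theory of an obstruction algebra. Section \ref{locsec} proves vanishing for coefficients localized at the top of the tower, and Section \ref{dddsec} descends the tower one step at a time. Section \ref{lastsec} compares $\C_e[X]$ with $\C[X]$.

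\section{Notation and preliminaries}\label{notsec}

\begin{itemize}
\item All metric spaces have finite balls. $B(x,r)$ and $N_r(Y)$ are closed balls and neighbourhoods.
\item $\Hi$ is a separable infinite dimensional Hilbert space, $\K=\K(\Hi)$, and $(\sv_x)_{x\in X}$ are isometries of $\Hi$ with mutually orthogonal ranges.
\item $P_R(X)$ is the Rips complex, and $K_*(P_R(X))$ is its locally finite $K$-homology.
\end{itemize}

We use two standard facts freely. First, $K$-theory commutes with products of stable $C^*$-algebras. Second, if $\phi$ is a $*$-homomorphism and $L$ is a contractive multiplier of its target with $L^*L\phi(\cdot)=\phi(\cdot)$, then $\phi$ and $L\phi(\cdot)L^*$ agree on $K$-theory.

\begin{definition}
A \emph{system} over $X$ is a $C^*$-algebra $\D$ with orthogonal multiplier projections $(p_x)_{x\in X}$ summing strictly to $1$. Consider finite propagation matrices $T$ with $T_{xy}\in p_x(\D\otimes\K)p_y$. Such a matrix is \emph{elementary} if $T_{xy}^*T_{xy'}=0$ for $y\ne y'$ and
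$$\|T\|^2:=\sup_y\Big\|\sum_xT_{xy}^*T_{xy}\Big\|<\infty.$$
Let $\A(\D)$ be the $*$-algebra generated by the elementary matrices, and $C^*(\D)$ its enveloping $C^*$-algebra. A finite propagation matrix is \emph{$\delta$-small} if all row and column sums of $(\|T_{xy}\|)$ are at most $\delta$.
\end{definition}

As before, $\|T\|_{max}\le\|T\|$ for elementary $T$. The system $\K(l^2(X))$ gives $C^*_{max}(X)$.

\begin{lemma}[Schur test]\label{schur}
Suppose that $T$ has finite propagation and $T_{xy}=\alpha_{xy}\beta_{xy}$, where $\alpha_{xy}\in p_x(\D\otimes\K)p_x$, $\beta_{xy}\in p_x(\D\otimes\K)p_y$, and
$$\sup_x\Big\|\sum_y\alpha_{xy}\alpha_{xy}^*\Big\|\le C_1^2,\qquad\sup_y\Big\|\sum_x\beta_{xy}^*\beta_{xy}\Big\|\le C_2^2.$$
Then $T\in\A(\D)$ and $\|T\|_{max}\le C_1C_2$. In particular, a $\delta$-small matrix lies in $\A(\D)$ and has maximal norm at most $\delta$. Every elementary matrix has a factorization of this kind.
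\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\beta$ have finite propagation. Then $T$ is the product of the diagonal matrix with entries $\sum_y\alpha_{xy}\sv_y^*$ and the elementary matrix $(\sv_y\beta_{xy})$.

For $0<\nu<1/2$, any entry factors as $(T_{xy}T_{xy}^*)^\nu\beta_{xy}$ with $\beta_{xy}^*\beta_{xy}=(T_{xy}^*T_{xy})^{1-2\nu}$. For small matrices take $\nu=1/4$. For elementary matrices the first factors in each row are orthogonal, and we take $\nu=\nu_{xy}$ so small that the column sums change by at most $1$.
\end{proof}

Rows and columns are finite. So for any finite propagation $T$ and any $\delta>0$, approximate units give a diagonal contraction $e\geq 0$ for which $T-eT$ and $T-Te$ are $\delta$-small. We call $e$ a \emph{local unit}. It can be chosen to work for finitely many matrices at once, and to make any fixed finite propagation multiple of the errors small as well.

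\begin{lemma}\label{mult}
Let $\D^1\subseteq\D^2\subseteq\cdots$ be subsystems of $\D$. Let $L$ be an elementary matrix whose entries are multipliers of $\D\otimes\K$. Suppose that for each $S$ there is $S'$ such that the entries of $L$ and $L^*$ multiply $\D^S\otimes\K$ into $\D^{S'}\otimes\K$. Then $L$ defines a multiplier of $\lim_SC^*(\D^S)$ of norm at most $\|L\|$.
\end{lemma}

\begin{proof}
Let $G\in\A(\D^S)$. If $e$ is a local unit for $G$, then $LG-(Le)G$ is as small as we please. If $e$ is a local unit for $L^*G$, the same holds for $L^*G-(Le)^*G$. In both cases $Le$ is an elementary matrix over some $\D^{S''}$, of norm at most $\|L\|$. Now apply Lemma \ref{schur}.
\end{proof}

\begin{corollary}\label{exact}
If $\D'$ is an ideal in $\D$, then $\A(\D)\to\A(\D/\D')$ is onto with kernel $\A(\D')$, and
$$0\to C^*(\D')\to C^*(\D)\to C^*(\D/\D')\to0$$
is exact.
\end{corollary}

\begin{proof}
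Surjectivity follows by lifting the rows of $\alpha$ and the columns of $\beta$ in Lemma \ref{schur}. By Lemma \ref{mult}, $\A(\D)$ acts by multipliers on $\A(\D')$ and on $C^*(\D')$, so $C^*(\D')\to C^*(\D)$ is injective. If $T\in\A(\D)$ has entries in $\D'\otimes\K$, take a local unit $e$ over $\D'$. Then $T=Te+(T-Te)\in\A(\D')$.
\end{proof}

We now recall the assembly map. Let $\M$ be the $C^*$-algebra of multipliers of $C^*_{max}(X)$ generated by all elementary operators, locally compact or not. Make $\Hi$ an ample $P_R(X)$-module, and let $\Psi\supseteq\Psi_0$ be the pseudolocal and locally compact operators. Let $h_x$ be the square root of the barycentric coordinate of $x$.

The projection $\Pi=(h_xh_y)$ lies in $\M$ by the Schur test. For $F\in\Psi$, the commutator $[\Pi,1\otimes F]$ is locally compact, so it lies in $C^*_{max}(X)$ by the local unit argument just given. Hence $F\mapsto\Pi(1\otimes F)$ defines a $*$-homomorphism $\Theta:\Psi/\Psi_0\to\M/C^*_{max}(X)$. The map $\mu$ is the limit of the compositions
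$$K_*(P_R(X))\cong K_{*+1}(\Psi/\Psi_0)\xrightarrow{\Theta_*}K_{*+1}(\M/C^*_{max}(X))\xrightarrow{\partial}K_*(C^*_{max}(X)),$$
where the first map is Paschke duality \cite{HR}. This is the usual definition: $\Pi(1\otimes F)\Pi$ is the image of $\sum h_xFh_x$ under the covering isometry $\zeta\mapsto(h_x\zeta)_x$.

\section{Strategy for the proof}\label{stratsec}

A \emph{separated family} is a countable collection $(X_n)_{n\in I}$ of disjoint non-empty finite subsets of $X$, together with a \emph{level} function $\ell:I\to\N$, such that the distance from $X_n$ to the other members tends to infinity with $\ell(n)$. From now on `$n\to\infty$' and `eventually' refer to $\ell(n)\to\infty$. For groups or $C^*$-algebras $B_n$, put $\prod_\infty B_n=\lim_c\prod_{\ell(n)>c}B_n$.

Given systems $\D=(\D_n)$ over the $X_n$, put
$$A(\D)=\lim_{c\to\infty}C^*\Big(\bigoplus_{\ell(n)>c}\D_n\Big),$$
the limit being along the restriction maps. We write $\A(\D)$ for the corresponding algebraic limit. The results of Section \ref{notsec} hold for $A(\D)$, with hypotheses needed only eventually and with suprema over $n$ replaced by upper limits.

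For a family $D=(D_n)$ of $C^*$-algebras, $\ul D$ denotes the \emph{constant} system $M_{X_n}(D_n)$, with $p_x$ the diagonal matrix units. The construction of $\mu$ gives a map
$$\mu_\infty:\lim_{R\to\infty}\pinf K_*(P_R(X_n))\to K_*(A(\ul\C)).$$
The heart of the paper is the next result.

\begin{theorem}\label{fam}
Let $(X_n)$ be a separated family, and let $0=d_0,\dots,d_k$ be pseudometrics controlled by $d$, with $d_k$ controlling $d$. Suppose that for each $j\ge1$ and $S$ there are $\rho_\pm$ and $r_n\to\infty$ such that, eventually, every $d_{j-1}$-ball of radius $S$ in $X_n$ is flat at scale $r_n$ for $d_j$ and $\rho_\pm$. Then $\mu_\infty$ is an isomorphism.
\end{theorem}

We first deduce Theorem \ref{main} from it. Call a space \emph{good} if $\mu$ is an isomorphism for all its subspaces.

\begin{lemma}\label{mv}
If $X=Y_1\cup Y_2$ with $Y_1$ and $Y_2$ good, then $X$ is good.
\end{lemma}

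\begin{proof}
We check that the Mayer-Vietoris argument of \cite{HRY} applies to our algebra. It suffices to treat $\mu$ for $X$ itself.

For $Y\subseteq X$, let $\M_Y$ be the ideal of $\M$ generated by the characteristic function of $Y$. By Lemma \ref{mult}, $C^*_{max}(X)\cap\M_Y=\lim_rC^*_{max}(N_r(Y))$. If $\pi:N_r(Y)\to Y$ is a nearest point map, then $L_{\pi(x),x}=\sv_x$ defines an elementary isometry. Conjugation by $L$ preserves elementary operators, and on $K$-theory it inverts the inclusion of $Y$ in $N_r(Y)$. So this ideal has the $K$-theory of $C^*_{max}(Y)$, and passing to a neighbourhood does not affect whether $\mu$ is an isomorphism. The ideals $\M_{Y_1}$ and $\M_{Y_2}$ have sum $\M$. Their intersection is the closed union of the ideals of the sets $W_r=N_r(Y_1)\cap N_r(Y_2)$.

Now cover $P_R(X)$ by the two subcomplexes $P_R(N_R(Y_a))$. For each of them, take the ideal of $\Psi/\Psi_0$ annihilated by the functions vanishing on it. These two ideals give the Mayer-Vietoris sequence in $K$-homology. The map $\Theta$ carries the $a$th ideal into the image of $\M_{Y_a}$, because $h_x$ vanishes on the $a$th subcomplex when $x\notin N_R(Y_a)$. Thus assembly maps one Mayer-Vietoris sequence to the other, up to sign. As $R\to\infty$, the other vertical maps become the assembly maps of $Y_1$ and $Y_2$, and the limit of those of the $W_r$. Each $W_r$ is at finite Hausdorff distance from a subspace of $Y_1$, so the five lemma applies.
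\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{fam}]
Towers restrict to subspaces. We prove that $X$ is good by induction on the height $k$. If $k=0$, then $X$ is finite and there is nothing to do.

Let $k\ge1$. On $\{f_j\le c\}$, the pseudometric $d_{j-1}$ controls $d_j$, so deleting $d_j$ and $f_j$ leaves a tower of height $k-1$. Put $f=\min_jf_j$. By Lemma \ref{mv}, every $\{f\le c\}$ is good.

Write $|x|$ for the distance to a basepoint. Cut $X$ into the finite sets
$$\{x: a^2\le f(x)<(a+1)^2,\ b^2\le|x|<(b+1)^2\},\qquad a,b\in\N,$$
and give this set level $a$. Since $f$ is bounded on bounded sets, $b\to\infty$ as $a\to\infty$ on the non-empty pieces. So fixing the parities of $a$ and $b$ gives a separated family. By Lemma \ref{mv}, it suffices to treat a subspace $Y$ of the union of one of these four families. Then $Y$ is itself the union of a separated family $(X_n)$, which satisfies the hypothesis of Theorem \ref{fam}.

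Let $Y_c$ be the union of the members of level at most $c$; it is good. By Lemma \ref{mult}, $\lim_cC^*_{max}(Y_c)$ is an ideal in $C^*_{max}(Y)$, and the quotient is $A(\ul\C)$. Assembly maps the exact sequence
$$0\to\lim_{R,c}K_*(P_R(Y_c))\to\lim_RK_*(P_R(Y))\to\lim_R\pinf K_*(P_R(X_n))\to0$$
to the $K$-theory sequence of this ideal. The outer maps are isomorphisms. In particular $K_*(C^*_{max}(Y))\to K_*(A(\ul\C))$ is onto, so the second sequence is also short exact. The five lemma finishes the proof.
\end{proof}

The next three sections prove Theorem \ref{fam}. We fix a family as in its statement, and often omit the index $n$.

\section{Reformulation in terms of an obstruction algebra}\label{obsec}

Let $V=\C^{X_n}$. For $v\in V$, let $\tp(v)\subseteq X_n$ be the set on which $\operatorname{Re}v$ is maximal. The following sets are open:
$$U_x^S=\{v:\tp(v)\subseteq B(x,S)\},\qquad U^S=\{v:\operatorname{diam}\tp(v)\le S\}.$$

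\begin{definition}
For a system $\D$, let $\mathcal J(\D)$ be the ideal of those $T\in\A(C_0(V)\otimes\D)$ for which there is $S$ with $T_{xy}\in C_0(U_x^S)\otimes\D\otimes\K$ for all $x,y$. Let $J(\D)$ be its closure. The \emph{obstruction algebra} is
$$O(\D)=A(C_0(V)\otimes\D)/J(\D).$$
\end{definition}

In the next lemma, a homotopy means one homotopy for each $n$, with no equicontinuity in $n$.

\begin{lemma}\label{htpy}
The functors $D\mapsto K_*(A(\ul D))$ and $D\mapsto K_*(O(\ul D))$ are stable and homotopy invariant. On separable algebras, the first is functorial for families of $KK$-classes.
\end{lemma}

\begin{proof}
After identifying $\K\otimes\K$ with $\K$, a corner embedding becomes conjugation by a diagonal isometry. This gives stability.

Any $K$-class for the coefficients $C([0,1],D)$ comes from the $C^*$-subalgebra generated by finitely many algebraic elements. Choose $N=N_n$ so large that the values of these elements at consecutive points $i/N$ differ by $(1+\ell(n))^{-1}$-small matrices. Consider the $*$-homomorphisms $C([0,1],D)\to D\otimes\K$ given by
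$$\Phi=\bigoplus_{i=0}^{N-1}\ev_{i/N},\qquad\Phi'=\bigoplus_{i=1}^{N}\ev_{i/N}.$$
By Lemma \ref{schur}, the maps they induce agree on that subalgebra. As $\Phi\oplus\ev_1$ is conjugate to $\ev_0\oplus\Phi'$, the two evaluations agree on the given class.

Finally, $KK(D,D')$ is the set of homotopy classes of $*$-homomorphisms $qD\otimes\K\to qD'\otimes\K$, with composition as the product \cite{Cu}. Cuntz's proof that a split exact, stable, homotopy invariant functor inverts $qD\to D$ uses only natural split extensions and homotopies. By Corollary \ref{exact}, it applies to all $n$ at once.
\end{proof}

Suppose that each $B_n$ is a $C(P_R(X_n))$-algebra. The Schur test gives a $*$-homomorphism
\begin{equation}\label{kappa}
\kappa:\pinf(B_n\otimes\K)\to A(\ul B),\qquad b\mapsto(h_xh_yb)_{x,y}.
\end{equation}
For $B_n=C(P_R(X_n))$, it takes the class of the unit to $[\Pi]$. For $\eta\in\prod K_*(B_n)$, let $\hat\eta\in\prod KK_*(C(P_R(X_n)),B_n)$ be $1\otimes\eta$ followed by multiplication. Then
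\begin{equation}\label{slant}
\kappa_*(\eta)=\hat\eta_*[\Pi].
\end{equation}
Indeed, the map $\prod K_*(B_n)\to K_*(A(\ul{C(P_R)\otimes B}))$ induced by $b\mapsto\Pi\otimes b$ is natural for $*$-homomorphisms, and hence for $KK$-classes. It therefore sends $\eta$ to $(1\otimes\eta)_*[\Pi]$. Odd classes are handled by suspension, and non-separable algebras by passing to separable subalgebras.

Apply \eqref{slant} with $B=\Psi/\Psi_0$. Here $\Theta$ is $\kappa$ followed by the inclusion of $B$ in the Calkin algebra. Paschke duality sends $\eta$ to the product of $\hat\eta$ with the class of the Calkin extension. So, up to a sign depending only on the degree,
\begin{equation}\label{muslant}
\mu_\infty(\xi)=\xi_*[\Pi].
\end{equation}

\begin{proposition}\label{reform}
If $K_*(O(\ul\C))=0$, then $\mu_\infty$ is an isomorphism.
\end{proposition}

\begin{proof}
For $v\in U^S$, put
$$t(v)=\max\Big(\max\operatorname{Re}v-1,\ \max_{d(x,y)>S}\min(\operatorname{Re}v(x),\operatorname{Re}v(y))\Big).$$
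This is less than $\max\operatorname{Re}v$. Normalizing the positive part of $\operatorname{Re}v-t(v)$ gives a continuous map $\nu_S:U^S\to P_S(X_n)$ with $\tp(\nu_S(v))=\tp(v)$. Straight line homotopies show that $\nu_S$ is a homotopy inverse to the inclusion $P_S(X_n)\subseteq U^S$.

Poincar\'e duality for the open sets $U^S\subseteq V$ therefore gives isomorphisms
$$PD:K_*(C_0(U^S))\to K_*(P_S(X_n)),$$
compatible with increasing $S$. Explicitly, $PD(\eta)$ is $\hat\eta$ followed by the Dolbeault class $\bar\partial\in KK(C_0(V),\C)$, where $C(P_S(X_n))$ acts through $\nu_S$. Let $\kappa_S$ be the map \eqref{kappa} for this action. Its image lies in $J:=J(\ul\C)$. By \eqref{slant} and \eqref{muslant},
$$\mu_\infty\circ PD=\pm\bar\partial_*\circ(\kappa_S)_*.$$
Now $\bar\partial_*$ is invertible by Bott periodicity and Lemma \ref{htpy}. By hypothesis, so is $K_*(J)\to K_*(A(\ul{C_0(V)}))$.

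Define $\varpi(T)=\sum_{x,y}\sv_xT_{xy}\sv_y^*$. This is a $*$-homomorphism from $J$ to $\lim_S\prod_\infty(C_0(U^S)\otimes\K)$, and $\varpi\kappa_S$ is conjugation by the isometry $\sum h_x\sv_x$. So a class killed by $\kappa_S$ dies in the limit over $S$. This proves injectivity.

Every class in $K_*(J)$ comes, for some $S$, from the closure $J_S$ of the algebra of those $T\in\mathcal J(\ul\C)$ with $T_{xy}\in C_0(U_x^S\cap U_y^S)\otimes\K$. By Corollary \ref{exact}, $J_S\subseteq A(\ul{C_0(U^{2S})})$. Define $h_y$ using $\nu_{2S}$, and put $L_{yx}=h_y\sv_x$ if $d(x,y)\le3S$, and $L_{yx}=0$ otherwise. This is a contractive elementary multiplier of $A(\ul{C_0(U^{2S})})$. On $U_x^S$, only the $h_y$ with $d(x,y)\le3S$ can be non-zero. Hence $L^*LT=T$ and $LTL^*=\kappa_{2S}\varpi(T)$ for $T\in J_S$. So our class comes from $\kappa_{2S}$, which proves surjectivity.
\end{proof}

\section{Vanishing for localized systems}\label{locsec}

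\begin{definition}
A system $\D$ is \emph{$j$-localized} if there are $S$ and positive central multipliers $(h_y)_{y\in X_n}$ of $\D_n$ such that $\sum_yh_y^2=1$, and $h_yp_x=0$ whenever $d_j(x,y)>S$.
\end{definition}

Let $Z$ be the simplex of probability measures on $X_n$. A localized system is a $C(Z)$-algebra, with the coordinate $z_y$ acting as $h_y^2$.

For any system $\D$, let $\ul\D$ be the constant system on its underlying $C^*$-algebra. Regarding $p_xTp_y$ as the $(x,y)$ entry of a matrix over $\D\otimes\K$ gives a natural $*$-homomorphism $\iota:O(\D)\to O(\ul\D)$.

\begin{theorem}\label{van}
If $0\le j\le k$ and $\D$ is $j$-localized, then $\iota_*=0$ on $K_*(O(\D))$.
\end{theorem}

The system $\ul\C$ is $0$-localized, because $d_0=0$. For this system $\iota$ is conjugate to a corner embedding, so $\iota_*$ is an isomorphism. Thus Theorem \ref{van} gives $K_*(O(\ul\C))=0$, and Theorem \ref{fam} follows from Proposition \ref{reform}. We prove Theorem \ref{van} by downward induction on $j$.

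\begin{proof}[Proof of Theorem \ref{van} for $j=k$]
As $d_k$ controls $d$, there is $S$ with $h_yp_x=0$ for $d(x,y)>S$. So the fibre of $\D$ at $z$ is zero unless $\operatorname{supp}z$ has diameter at most $2S$. Put $E=C_0(V)\otimes\D\otimes\K$. For each $S'$, the set
$$W^{S'}=\{(z,v)\in Z\times V:\tp(v)\subseteq N_{S'}(\operatorname{supp}z)\}$$
is open. Let $E^{S'}$ be the quotient of $E$ by the ideal $C_0(W^{S'})E$.

We claim that $K_*(E^{S'})=0$ for each $n$. Filter by the skeleta of $Z$. Over an open face, $N_{S'}(\operatorname{supp}z)$ is a fixed non-empty set $Y$. The corresponding subquotient has as a tensor factor the $C_0$-functions on
$$\{v:\max_{X_n\setminus Y}\operatorname{Re}v\ge\max_Y\operatorname{Re}v\}.$$
This set is empty if $Y=X_n$. Otherwise, translating the coordinates outside $Y$ identifies it with the product of $[0,\infty)$ and another space. So all the subquotients are contractible, which proves the claim. It follows that $Q=\lim_{S'}\prod_\infty E^{S'}$ has zero $K$-theory.

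Consider the $*$-homomorphisms
$$A(C_0(V)\otimes\D)\xrightarrow{\ \varpi\ }\pinf E\xrightarrow{\ \kappa\ }A(C_0(V)\otimes\ul\D),$$
where now $\varpi(T)=\sum_{x,y}T_{xy}$, and $\kappa$ is as in \eqref{kappa}. The first takes an element of $\mathcal J(\D)$ with constant $S'$ into $C_0(W^{S+S'})E$. The second takes $C_0(W^{S'})E$ to elements of $\mathcal J(\ul\D)$ with constant $S'+2S$. So they induce maps $O(\D)\to Q\to O(\ul\D)$.

Finally, $L_{yx}=h_yp_x$ defines an elementary multiplier with $L^*L\iota(T)=\iota(T)$ and $L\iota(T)L^*=\kappa\varpi(T)$. Hence $\iota_*$ factors through $K_*(Q)=0$.
\end{proof}

The inductive step will make functions commute exactly by passing to a sequence algebra. The next lemma lets us come back. Write $D^\infty=l^\infty(\N,D)/c_0(\N,D)$. For $\mathbf m\in\N^I$, let $\ev_{\mathbf m}:l^\infty(\N,D)\to D$ be evaluation at $\mathbf m(n)$ in the $n$th algebra.

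\begin{lemma}\label{seq}
If a class in $K_*(O(\ul{l^\infty(\N,D)}))$ maps to zero in $K_*(O(\ul{D^\infty}))$, then it is killed by some $\ev_{\mathbf m}$.
\end{lemma}

\begin{proof}
Direct $\N^I$ by the pointwise order, and consider the $C^*$-seminorm $\limsup_{\mathbf m}\|\ev_{\mathbf m}(\cdot)\|$ on $O(\ul{l^\infty(\N,D)})$. Let $T$ be an algebraic element whose image lies in $\mathcal J(\ul{D^\infty})$, with constant $S$. Choose a diagonal contraction $e$ with $e_{xx}\in C_0(U_x^S)$ such that the image of $T-eT$ is $\delta$-small. Then $eT\in\mathcal J$, and $\ev_{\mathbf m}(T-eT)$ is $2\delta$-small for large $\mathbf m$. So the seminorm vanishes on $T$.

By Corollary \ref{exact} and the universal property, the seminorm therefore vanishes on the kernel of the surjection $O(\ul{l^\infty(\N,D)})\to O(\ul{D^\infty})$. Our class comes from this kernel, so $\ev_{\mathbf m}$ kills it for large $\mathbf m$.
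\end{proof}

\section{The Dirac-dual-Dirac method in Fock space}\label{dddsec}

Assume Theorem \ref{van} for some $j\ge1$, and let $\D$ be $(j-1)$-localized with constant $S_0$. We will transfer $K_*(O(\D))$ to $j$-localized systems without losing information.

Let $N_y$ be the $d_{j-1}$-ball of radius $S_0$ about $y$ in $X_n$. Let $g^y_{xx'}:v\mapsto u^y_{xx'}v+b^y_{xx'}$ be isometries of a Hilbert space $H$ showing that $N_y$ is flat at scale $r_n$. For the pairs $(x,x')$ where this is not defined, put $g^y_{xx'}=1$. For $z\in Z$, let $X_z$ be the intersection of the $N_y$ with $z_y>0$. In the fibre of $\D$ at $z$, the projection $p_x$ vanishes unless $x\in X_z$. We will use this to check identities fibre by fibre.

The embeddings of different balls are unrelated, so we average them over $Z$. Put $\delta=1/(2|X_n|)$ and
$$\lambda_y(z)=\max(z_y-\delta,0)^{1/2},\qquad\theta_y(z)=\min(z_y/\delta,1).$$
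Then $1/2\le\sum_y\lambda_y^2\le1$, and $\theta_y=1$ wherever $\lambda_y>0$. Let $\HH=\bigoplus_{y\in X_n}H$, and let $\HH_z$ be the sum over those $y$ with $z_y>0$. Let $g_{xx'}(z)$ be the affine isometry of $\HH$ with linear part $u_{xx'}=\bigoplus_yu^y_{xx'}$ and translation part $b_{xx'}(z)=(\lambda_y(z)b^y_{xx'})_y$. Then $|b_{xx'}(z)|\le\rho_+(d_j(x,x'))$. For points of $X_z$ at mutual $d_j$-distances at most $r_n$,
\begin{equation}\label{coc}
g_{xx'}(z)g_{x'x''}(z)=g_{xx''}(z)\quad\text{on }\HH_z.
\end{equation}

Define also the continuous function
$$\zeta_w(z)=\max\Big(0,\ 1-\delta^{-1}\sum_{y:\,w\notin N_y}z_y\Big).$$
It equals $1$ if $w\in X_z$. If it is positive, then $w\in N_y$ whenever $\lambda_y(z)>0$. So if $x,x'\in X_z$, $\zeta_w(z)>0$, and $x,x',w$ have mutual $d_j$-distances at most $r_n$, then
\begin{equation}\label{vis}
g_{xx'}(z)b_{x'w}(z)=b_{xw}(z),\qquad|b_{xw}(z)|\ge\tfrac12\rho_-(d_j(x,w)).
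\end{equation}

\subsection*{The Bott--Dirac operator}

Let $\F(\HH)$ be the tensor product of the symmetric and exterior Fock spaces of $\HH\otimes\C$, with annihilation operators $\mathsf a(v)$ and $\mathsf f(v)$ respectively. Let $\gamma$ be the parity of the exterior degree. An orthogonal map $u$ acts by second quantization $\Gamma(u)$, and a vector $b$ acts by $W(b)=\exp(\mathsf a(b)^*-\mathsf a(b))$. Together these give a strongly continuous representation of the affine isometry group.

The operators $q(v)=\frac12(\mathsf a(v)+\mathsf a(v)^*)$ commute, and we realize them as multiplication by Gaussian random variables. For a finite rank operator $C$, the formula $\langle Cq,v\rangle=q(C^*v)$ then defines an $\HH$-valued random variable $Cq$. For a symmetric operator $c$, put
$$D(c)=\sum_{\alpha,\beta}c_{\alpha\beta}(\mathsf f_\alpha^*\mathsf a_\beta+\mathsf a_\beta^*\mathsf f_\alpha)$$
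in an orthonormal basis. Write $d\Gamma$ for differential second quantization, which preserves order. The commutation relations give
\begin{gather}
D(c)^2=d\Gamma(c^2),\qquad|Cq|^2\le d\Gamma(C^*C)+\tfrac12\|C\|_{HS}^2,\label{f1}\\
\Gamma(u)^*D(c)\Gamma(u)=D(u^{-1}cu),\qquad W(b)^*D(c)W(b)=D(c)+\mathsf f(cb)+\mathsf f(cb)^*,\label{f2}
\end{gather}
as well as $\Gamma(u)^*q\Gamma(u)=uq$ and $W(b)^*qW(b)=q+b$.

Put $\varepsilon=\varepsilon_n=1/(3+\ell(n))$. For fixed $n$ there are only finitely many isometries $g^y_{xx'}$. So we may choose finite dimensional subspaces $E_0\subseteq E_1\subseteq\cdots$ of $H$, with dense union, such that $E_0$ contains every $b^y_{xx'}$ and every $(u^y_{xx'})^{\pm1}$ maps $E_l$ into $E_{l+1}$. Let $\omega$ act as $1$ on $E_0$ and as $1+\varepsilon l$ on $E_l\ominus E_{l-1}$. Each $u^y_{xx'}$ is tridiagonal for this decomposition, so $\|[\omega,u^y_{xx'}]\|\le2\varepsilon$.

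For $m\ge1$, let $P_m$ be the projection onto $E_m$, and choose $\sigma=\sigma_m>0$ with
$$\sigma^2(|X_n|\dim E_m+1+\varepsilon m)\le1/m.$$
On $\HH_z$, put $\Omega=\bigoplus\theta_y^{-1}\omega$ and $C=\bigoplus\theta_yP_m$. On $\F(\HH_z)$, define
$$B=\sigma D(\Omega),\qquad R_t=(B/t+i)^{-1},\qquad U_{xx'}=W(b_{xx'}(z)/\sigma)\Gamma(u_{xx'}),\qquad\xi=\sigma Cq.$$
The operator $B$ is odd. It is essentially self-adjoint on the algebraic Fock space over the $E_l$, which contains a basis of eigenvectors. Its kernel is spanned by the vacuum.

A \emph{test function} is a bounded continuous function $\varphi$ on $Z\times\HH$ that is Lipschitz in the second variable, uniformly in the first. We abbreviate $\varphi(z,\xi)$ to $\varphi(\xi)$.

\begin{lemma}\label{est}
Fix $n,x,x'$ and a test function $\varphi$, and omit the subscripts $xx'$. The following hold uniformly in $z$, for $t\ge1$.
\begin{enumerate}[(i)]
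\item $\|(U^*BU-B)\psi\|\le2\varepsilon\|B\psi\|+|b|\,\|\psi\|$. Hence $\|[U,R_t]\|\le2\varepsilon+|b|/t$.
\item $\||\xi|R_t\|\le t+1$.
\item $\|[\varphi(\xi),R_t]\|\to0$ as $m\to\infty$.
\item $\|(U^*\varphi(\xi)U-\varphi(g\xi))R_1\|\to0$ as $m\to\infty$.
\end{enumerate}
Moreover, $R_t$, extended by zero to $\F(\HH)$, is compact and norm continuous in $z$.
\end{lemma}

\begin{proof}
Note that $\Omega b=Cb=b$. By \eqref{f2}, $U^*BU-B$ is the sum of $\sigma D(u^{-1}\Omega u-\Omega)$ and an operator of norm $|b|$. We have $(u^{-1}\Omega u-\Omega)^2\le4\varepsilon^2\Omega^2$, so \eqref{f1} gives the first estimate. As $2\varepsilon<1$, the two operators have the same domain, and the resolvent identity gives the second. Part (ii) follows from $|\xi|^2\le B^2+1$, which is also a consequence of \eqref{f1}.

For (iii), we have $[\mathsf a(v),\varphi(\xi)]=\frac\sigma2\langle\nabla\varphi(\xi),Cv\rangle$. Hence
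$$\|[B,\varphi(\xi)]\|\le\sigma^2\|\Omega C\|\operatorname{Lip}(\varphi)\le\operatorname{Lip}(\varphi)/m.$$

For (iv), we have $U^*\xi U-g\xi=\sigma[C,u]q$. The operator $[C,u]$ has norm at most $2$ and rank at most $2|X_n|\dim E_m$. It vanishes on $E_{m-1}$ in each summand, and $\Omega\ge1+\varepsilon m$ on the orthogonal complement. So \eqref{f1} gives
$$|U^*\xi U-g\xi|^2\le4(1+\varepsilon m)^{-2}B^2+4/m.$$
All the functions of $q$ commute and $\varphi$ is Lipschitz, so (iv) follows.

Finally, let $B_y$ be $D(\omega)$ acting on the $y$th factor. Then $B^2=\sigma^2\sum\theta_y^{-2}B_y^2$. The joint eigenspaces of the $B_y^2$ are finite dimensional and reduce $B$. On each of them $R_t$ is continuous in $z$: if $B_y^2\ne0$ there, then $R_t\to0$ as $z_y\to0$. Since $\theta_y\le1$, the norms of $R_t$ on these eigenspaces tend to zero uniformly in $z$.
\end{proof}

\subsection*{The localized systems}

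Let $\D^\flat\subseteq\D\otimes\K(\F(\HH))$ be the closed span of the products of elements of $\D$ with norm continuous functions $z\mapsto k(z)\in\K(\F(\HH_z))$. Here $C(Z)$ acts on $\D$ through the $h_y$. The families $U_{xx'}$ and $\varphi(\xi)$ are $*$-strongly continuous in $z$ and preserve the subspaces $\F(\HH_z)$, so they are multipliers of $\D^\flat$. So are $R_t$, $\gamma$ and the elements of $\D$.

Letting $m$ vary, we regard all of these as multipliers of $\B=(\D^\flat)^\infty$. We write $\hat\varphi$ for the multiplier given by $\varphi(\xi)$. By Lemma \ref{est}(iii), it commutes with $R_t$.

Call $a\in\B$ \emph{tame} if $(1-iR_t)a\to0$ and $a(1-iR_t)\to0$ as $t\to\infty$. Equivalently, $a\in\overline{R_1\B}\cap\overline{\B R_1}$. The tame elements form a $C^*$-subalgebra. It is preserved by $U_{xx'}$, since $\|(1-iR_t)U_{xx'}R_1\|\le(2+|b_{xx'}|)/t$ by Lemma \ref{est}(i). By Lemma \ref{est}(iv),
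\begin{equation}\label{equi}
\hat\varphi\,U_{xx'}a=U_{xx'}\,\widehat{\varphi\circ g_{xx'}}\,a\qquad\text{for tame }a.
\end{equation}

\begin{definition}
For $S\in\N$, choose $S^*$, increasing with $S$, such that $\rho_-(t)>4(S+2)$ for $t>S^*$. If $r_n<2S^*$, put $\D^S_n=0$. Otherwise let $\D^S_n$ consist of the tame $a\in\B$ such that, with $a_{xx'}=p_xap_{x'}$ and for all test functions $\varphi$:
\begin{enumerate}[(a)]
\item $\hat\varphi a=a\hat\varphi=0$ if $\varphi$ vanishes on $Z\times\{|v|\le S\}$;
\item $\hat\varphi\,a_{xx'}=a_{xx'}\,\widehat{\varphi\circ g_{xx'}}$ if $d_j(x,x')\le r_n$, and $a_{xx'}=0$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{islocal}
$\D^S$ is a $j$-localized system.
\end{lemma}

\begin{proof}
Let $\chi_S:\HH\to[0,1]$ be a Lipschitz function equal to $1$ for $|v|\le S$ and to $0$ for $|v|\ge S+1$. By (a) and (b), $a_{xx'}$ is unchanged by right multiplication by $\hat\chi_S$ and by $\widehat{\chi_S\circ g_{xx'}}$. So a test function acts as zero on the right of $a_{xx'}$ if it vanishes on
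$$\Lambda_{xx'}=\{(z,v):x,x'\in X_z,\ |v|\le S+1,\ |g_{xx'}(z)v|\le S+1\}.$$
If $S^*<d_j(x,x')\le r_n$, this set is empty by \eqref{vis}. Hence $a_{xx'}=0$ whenever $d_j(x,x')>S^*$. Products therefore stay in the range where \eqref{coc} holds. It follows that $\D^S$ is a $C^*$-algebra, and the $p_x$ are multipliers of it.

For $d_j(x,w)\le r_n$, put
$$\varphi_{xw}(z,v)=\zeta_w(z)\max(0,\ S+2-|v-b_{xw}(z)|),$$
and put $\varphi_{xw}=0$ otherwise. On $\Lambda_{xx}$ we have $\varphi_{xx}\ge1$. Also, by \eqref{vis}, $\varphi_{xw}$ vanishes on $\Lambda_{xx}$ unless $d_j(x,w)\le S^*$.

Suppose that $d_j(x,x')\le S^*$. We claim that $\varphi_{xw}\circ g_{xx'}=\varphi_{x'w}$ on $\Lambda_{xx'}$. Indeed, if either side is non-zero, then $w$ is within $2S^*\le r_n$ of both $x$ and $x'$, and \eqref{vis} applies.

It follows that $\eta_w=\sum_xp_x\hat\varphi_{xw}$ is a positive central multiplier of $\D^S$. We have $\sum_w\eta_w\ge1$, and $\eta_wp_x=0$ for $d_j(x,w)>S^*$. The multipliers $(\eta_w/\sum_{w'}\eta_{w'})^{1/2}$ show that $\D^S$ is $j$-localized.
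\end{proof}

\subsection*{The transfer}

For each $S$ we have $\D^S\subseteq\D^{S+1}$ eventually. Put $A'=\lim_SA(C_0(V)\otimes\D^S)$. For $T\in\A(C_0(V)\otimes\D)$, define
$$\Delta(T)_{xx'}=T_{xx'}U_{xx'}.$$
As $d$ controls $d_j$ and $r_n\to\infty$, line \eqref{coc} shows that $\Delta$ preserves products and adjoints eventually.

Let $T$ be elementary, and let $M$ bound $\rho_+(d_j(x,x'))$ on its support. Then $\Delta(T)$ is elementary, of norm at most $\|T\|$. By \eqref{coc} and \eqref{equi}, the entries of $\Delta(T)$ and its adjoint eventually multiply $C_0(V)\otimes\D^S\otimes\K$ into $C_0(V)\otimes\D^{S'}\otimes\K$, for any fixed $S'\ge S+M$. By Lemma \ref{mult} and the universal property, $\Delta$ extends to a $*$-homomorphism from $A(C_0(V)\otimes\D)$ to the multiplier algebra of $A'$.

Let $\mathcal S=C_0(\R)\rtimes\mathbb Z/2$, for the reflection action. For each $t\ge1$, the pair $(B/t,\gamma)$ defines a $*$-homomorphism $\pi_t$ from $\mathcal S$ to the diagonal multipliers of $A'$. It is point-norm continuous in $t$.

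\begin{lemma}\label{asym}
The formula $s\otimes T\mapsto\pi_t(s)\Delta(T)$ defines an asymptotic morphism from $\mathcal S\otimes O(\D)$ to $\lim_SO(\D^S)$.
\end{lemma}

\begin{proof}
The grading $\gamma$ commutes with $\Delta(T)$. For elementary $T$, the commutator $[\Delta(T),R_t]$ has entries $T_{xx'}[U_{xx'},R_t]$, so it is again elementary. By Lemmas \ref{mult} and \ref{est}(i), its norm is at most
$$\limsup_n\|T\|(2\varepsilon_n+M/t)=\|T\|M/t.$$
The resolvents generate $C_0(\R)$, so $\pi_t$ and $\Delta$ commute asymptotically.

If $e$ is diagonal, then $eR_t\hat\chi_S$ is a diagonal element over $C_0(V)\otimes\D^{S+1}$. By Lemma \ref{est}(ii), it is within $\|e\|(t+1)/S$ of $\Delta(e)R_t$, for all $n$ at once. So $\Delta(e)R_t\in A'$, and likewise for $R_t^*$. Using local units, we get $\pi_t(s)\Delta(T)\in A'$ for all $s$ and $T$.

If $T\in\mathcal J(\D)$, its local units can be taken in $\mathcal J(\D)$. Then $\pi_t(s)\Delta(T)$ lies in $\lim_SJ(\D^S)$. As $\mathcal S$ is nuclear, we obtain an asymptotic morphism between the quotients.
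\end{proof}

The algebra $\mathcal S$ consists of the functions in $C_0([0,\infty),M_2(\C))$ that are diagonal at $0$. So there is a class $\beta\in K_0(\mathcal S)$ that is sent to $1$ by the character $\epsilon$ which evaluates at $0$ and sends $\gamma$ to $1$. Taking the product with $\beta$ and applying Lemma \ref{asym} gives the \emph{transfer}
$$\tau:K_*(O(\D))\to\lim_SK_*(O(\D^S)).$$

\begin{proof}[Proof of Theorem \ref{van} for $j-1$]
Let $\alpha\in K_*(O(\D))$. Then $\tau(\alpha)$ comes from some $K_*(O(\D^S))$, where it is killed by $\iota_*$, by Lemma \ref{islocal} and the inductive hypothesis. So its image in $K_*(O(\ul\B))$ is zero.

The formula of Lemma \ref{asym} also defines an asymptotic morphism into $O(l^\infty(\N,\D^\flat))$, by the same commutator estimate. This gives a class $\tilde\alpha\in K_*(O(\ul{l^\infty(\N,\D^\flat)}))$ whose image in $K_*(O(\ul\B))$ is that of $\tau(\alpha)$. By Lemma \ref{seq}, $(\ev_{\mathbf m})_*\tilde\alpha=0$ for some $\mathbf m$.

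The class $(\ev_{\mathbf m})_*\tilde\alpha$ is given by the same formula, with $m=\mathbf m(n)$ and with coefficients $\ul{\D^\flat}$. We compute it by two homotopies.

First replace every $b_{xx'}$ by $sb_{xx'}$, for $s\in[0,1]$. Line \eqref{coc} and Lemma \ref{est}(i) persist, and $U_{xx'}$ is $*$-strongly continuous in $(z,s)$. So we get an asymptotic morphism into $O(\ul{C([0,1],\D^\flat)})$. By Lemma \ref{htpy}, we may assume that all the $b_{xx'}$ are zero.

Now replace $B$ by $B/s$. At $s=0$, interpret $f(B/s)$ as $f(0)P$, where $P$ is the vacuum projection. For each $n$, the resolvents are norm continuous in $(z,s)$, as in the proof of Lemma \ref{est}. Their commutators with $U_{xx'}$ have norm at most $2\varepsilon_n$, for all $s$ and $t$. So Lemma \ref{htpy} applies again.

As $\Gamma(u_{xx'})$ and $\gamma$ fix the vacuum, we arrive at the $*$-homomorphism $\epsilon\otimes(T\mapsto\iota(T)\otimes P)$. Thus $\iota_*(\alpha)$ is killed by the map induced by
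$$\D\xrightarrow{\ \cdot\,\otimes P\ }\D^\flat\subseteq\D\otimes\K(\F(\HH)).$$
This is a corner embedding, so $\iota_*(\alpha)=0$ by stability.
\end{proof}

This completes the proof of Theorem \ref{van}, and hence of Theorems \ref{fam} and \ref{main}.

\section{The choice of algebra}\label{lastsec}

We finish by showing that Corollary \ref{cor}(i) would be false for any Roe algebra containing all of $\C[X]$.

\begin{proposition}\label{nolit}
There is a space of graphs $X$ with large girth and the following property. If $B$ is the completion of $\C[X]$ in any $C^*$-norm that dominates the operator norm, then the composition of $\mu$ with $K_*(C^*_{max}(X))\to K_*(B)$ is not surjective.
\end{proposition}

\begin{proof}
Let $X=\sqcup G_n$, where the $G_n$ are non-bipartite Ramanujan graphs whose degrees and girths tend to infinity \cite{LPS}. Let $P=\bigoplus P_n$ be the normalized adjacency operator, tensored with a rank one projection. Choose $\eta_n\to0$ with $\eta_n>\|P_n^2-P_n\|$. Then $T=\bigoplus\eta_n^{-1}(P_n^2-P_n)$ lies in $\C[X]$.

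The part of $P^2-P$ with $n>N$ is the product of $T$ with a diagonal element of $\C[X]$ of norm $\sup_{n>N}\eta_n$. So in $B$, the element $P^2-P$ lies in the ideal of compact operators. A spectral projection of $P$ therefore gives a projection in $B$. Its image in $C^*(X)$ is a compact perturbation of the projection $p$ onto the functions that are constant on each $G_n$, tensored with the same rank one projection.

Classes coming from the compact operators lie in the image of the reduced assembly map. The class $[p]$ does not: Willett and Yu prove this for every weak expander with large girth, with no bound on the degrees \cite[Theorem 1.5(i) and Section 6]{WY1}.
\end{proof}

On the other hand, the two algebras agree well beyond bounded geometry. For the following spaces, Theorem \ref{main} holds with the original definition of $C^*_{max}(X)$.

\begin{proposition}
Suppose that for each $R$ the space $X$ has a uniformly bounded cover of finite multiplicity such that every $R$-ball lies in some member. Then $\C_e[X]=\C[X]$.
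\end{proposition}

\begin{proof}
Let $T\in\C[X]$ have propagation at most $R$, and let $(W_a)$ be such a cover. Choose points $x_a\in W_a$, indices $a(y)$ with $B(y,R)\subseteq W_{a(y)}$, and isometries $\sv_{a,x}$ of $\Hi$ with mutually orthogonal ranges. For $x\in W_a$, place $\sv_{a,x}$ in the $(x_a,x)$ entry of a matrix $L$. Place $\sum_{a(y)=a}\sum_{x\in W_a}\sv_{a,x}T_{xy}\sv_{a,y}^*$ in the $(x_a,x_a)$ entry of a diagonal matrix $G$. In both cases add the contributions if several $x_a$ coincide. Then $L$ is elementary, $G$ is bounded and locally compact, and $T=L^*GL$. So $T\in\C_e[X]$ by the proof of Lemma \ref{mult}.
\end{proof}

Our argument needs each $d_j$ to be defined on all of $X$. This suggests the following question.

\begin{problem}
Does Theorem \ref{main} remain true if each $d_{j-1}$-ball is allowed its own pseudometric $d_j$, with no compatibility between different balls?
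\end{problem}

\end{document}
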